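# Quantum geometry from the Chambers polynomial: Closed forms for all Hofstadter bands at every rational flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum geometric tensor (QGT) of the Harper-Hofstadter model has been obtained in closed form at one third and, recently, one quarter of a flux quantum per plaquette. We derive it for every rational flux $p/q$, every band and arbitrary hopping anisotropy, as a rational function of the band energy with explicit dependence on quasimomentum. The quantum metric is a diagonal tensor plus a rank-one term fixed by the Schwarzian derivative of the Chambers polynomial. For isotropic hopping, the Berry curvature depends on the energy alone. We prove that the curvature of the lowest band at flux $1/q$ never vanishes, and that for $q\ge5$ no band satisfies the ideal-band condition at any quasimomentum. Finally, we show that for isotropic hopping the energy can be eliminated by radicals only if $q\in\{1,2,3,4,6,8\}$.

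*Introduction –* The QGT of a Bloch band combines the Berry curvature and the quantum metric [1]. It determines the Hall conductance [2], contributes to the superfluid weight of flat bands [3], and fixes the static structure factor at long wavelengths [4]. Inequalities between metric and curvature also measure how closely a Chern band resembles the lowest Landau level, and are widely used to select hosts for fractional Chern insulators [5,6]. The Harper-Hofstadter (HH) model [7] is a standard test case for these ideas, in theory and with cold atoms [8].

Exact results for this model have been found one flux at a time. For $q=3$, Barnett, Boyd and Galitski obtained the curvature [9], and Bauer, Jackson and Roy the metric [10]. For $q=4$, Tesfaye and Eckardt used sublattice symmetry to find the QGT of all four bands [11]. They showed that the curvature of the lowest band has a fixed sign and that this band is ideal at isolated momenta. At small flux there are perturbative results [10,12]. Eigenprojector methods [13,14] express the QGT of any model through its Hamiltonian and eigenvalues, but leave the momentum dependence inside products of $q\times q$ matrices.

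In this work, we determine that dependence for all $p/q$. Like Refs. [13,14], we work with projectors. The new ingredient is a support property. Expanded in magnetic hopping operators, the adjugate of $z-H$ occupies a diamond so small that traces of its bilinears contain only $1$, $\cos qk_x$ and $\cos qk_y$. This extends the Chambers relation [15] from the spectrum to the quantum geometry. Complete derivations are given in the Supplemental Material.

*Chambers relation and the adjugate –* Let $\Phi=2\pi p/q$, with $p,q$ coprime and $q\ge3$. The Bloch Hamiltonian is

$$H(\mathbf k)=t_x\big(e^{ik_x}S+\text{h.c.}\big)+t_y\big(e^{ik_y}Z+\text{h.c.}\big),\tag{1}$$

where $S=\sum_j|j\rangle\langle j+1|$, $Z=\sum_je^{-ij\Phi}|j\rangle\langle j|$, $j\in\mathbb Z_q$, and $t_x,t_y$ are real and nonzero. Ref. [11] treats $q=4$, $t_x=t_y=-J$. Equation (1) places the orbitals on the regular grid, the embedding that minimizes the integrated metric [16].

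The Chambers relation reads [15]

$$D(z)\equiv\det(z-H)=P(z)-u,\qquad u=\xi+\eta,\tag{2}$$

with $\xi=2t_x^q\cos qk_x$, $\eta=2t_y^q\cos qk_y$ and a $\mathbf k$-independent polynomial $P$. A band energy $E$ solves $P(E)=u$ and has velocity $v_\mu=\partial_\mu u/P'(E)$. All bands are isolated, except that the central two touch when $q$ is even [17].

Define the determinants of open chains by $\Delta_{-1}=0$, $\Delta_0=1$ and

$$\Delta_l(\varphi)=\big[z-2t_y\cos\big(\varphi+\tfrac{l-1}{2}\Phi\big)\big]\Delta_{l-1}\big(\varphi-\tfrac\Phi2\big)-t_x^2\,\Delta_{l-2}(\varphi-\Phi).\tag{3}$$

Their Fourier coefficients give the polynomials

$$a_{mn}(z)=t_x^{|m|}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-in\varphi}\,\Delta_{q-1-|m|}(\varphi+\pi p)\tag{4}$$

for $|m|<q$, and we set $a_{mn}=0$ otherwise. These are real, even in $m$ and in $n$, and vanish outside the diamond $|m|+|n|\le q-1$. In particular, $P=za_{00}-2t_xa_{10}-2t_ya_{01}$.

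*Closed-form QGT –* For arrays $f,h$ on $\mathbb Z^2$, let

$$(f,h)=q\sum_{m,n}f_{mn}\Big[h_{mn}+2(-1)^{pn}\cos(qk_x)\,h_{m-q,n}+2(-1)^{pm}\cos(qk_y)\,h_{m,n-q}\Big].\tag{5}$$

Write $X_{mn}=ma_{mn}$, $Y_{mn}=na_{mn}$ and $B_{mn}=t_y\sin(m\Phi/2)\,(a_{m,n+1}+a_{m,n-1})$, and define

$$T_x(z,w)=\big(X(z),X(w)\big),\quad T_y(z,w)=\big(Y(z),Y(w)\big),\quad N(z,w)=\big(B(z),X(w)\big).\tag{6}$$

These are polynomials in $z,w$ that are affine in $\xi$ and $\eta$.

Our first main result is the following. Wherever the eigenvalue $E$ is simple, the metric $g_{\mu\nu}=\operatorname{Re}Q_{\mu\nu}$ and the curvature $\Omega=-2\operatorname{Im}Q_{xy}$ of its QGT $Q_{\mu\nu}$ are

$$\boxed{\;g_{\mu\nu}=\delta_{\mu\nu}\,\frac{T_\mu(E,E)}{2P'(E)^2}+\frac16\,\{P,E\}\,v_\mu v_\nu\;}\tag{7}$$

$$\boxed{\;\Omega=\frac1{P'(E)}\,\frac{\partial}{\partial z}\left[\frac{N(z,z)}{P'(z)}\right]_{z=E}\;}\tag{8}$$

Here $\{P,E\}=P'''/P'-\frac32(P''/P')^2$ is the Schwarzian derivative at $E$, and $\partial/\partial z$ is taken at fixed $\mathbf k$. The off-diagonal metric is thus determined by the dispersion alone.

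Each interband contribution has a closed form as well. With $H_\mu=\partial_\mu H$ and $P'_\alpha=P'(E_\alpha)$, the quantities $Q^{\alpha\beta}_{\mu\nu}=\langle\alpha|H_\mu|\beta\rangle\langle\beta|H_\nu|\alpha\rangle/(E_\alpha-E_\beta)^2$ for $\alpha\ne\beta$ are given by

$$\operatorname{Re}Q^{\alpha\beta}_{\mu\nu}=\frac{v^\alpha_\mu v^\beta_\nu}{(E_\alpha-E_\beta)^2}-\delta_{\mu\nu}\frac{T_\mu(E_\alpha,E_\beta)}{2P'_\alpha P'_\beta},\qquad \operatorname{Im}Q^{\alpha\beta}_{xy}=\frac{N(E_\alpha,E_\beta)}{(E_\beta-E_\alpha)P'_\alpha P'_\beta}.\tag{9}$$

Summing over $\alpha$ inside and $\beta$ outside a group of bands gives the trace of the group's non-Abelian QGT. This includes the central pair at even $q$, whose Dirac points are reached by continuity.

*Curvature as a function of energy –* For $t_x=t_y$, fourfold rotation symmetry makes the coefficients of $\xi$ and $\eta$ in $N$ equal, so that $N(z,z)=N_0(z)+N_1(z)u$. Setting $u=P(E)$ in Eq. (8) gives

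$$\Omega=\frac{(N_0'+N_1'P)P'-(N_0+N_1P)P''}{P'^3}\bigg|_{z=E}.\tag{10}$$

One rational function of $E$ therefore describes the curvature of all $q$ bands, and $\Omega$ is constant on every Fermi curve. Dependence on $\cos qk_x+\cos qk_y$ alone had been seen for $q=3,4$ and perturbatively [9–12]. Symmetry does not enforce it, since it also permits the product $\cos qk_x\cos qk_y$ [12].

For $t_x=t_y=1$, Eqs. (3)–(6) give the following at $w=z$. In each case $T_y$ follows from $T_x$ by $\xi\leftrightarrow\eta$.

- **Flux 1/3:** $P=z^3-6z$, $\;N=3\sqrt3\,(4z-u)$, $\;T_x=6(z^2+6-2z\xi)$.
- **Flux 1/4:** $P=z^4-8z^2+4$, $\;N=16z(2z^2+4-u)$, $\;T_x=8[z^4+6z^2+20-(5z^2-7)\xi-\eta]$.
- **Flux 1/5**, with $\tau=(1+\sqrt5)/2$: $P=z^5-10z^3+5(4-\tau)z$,
 $$N=10\sin\tfrac\pi5\,\big\{4z[\tau z^4+(6-2\tau)z^2+14\tau-12]-[(3\tau+1)z^2+5-6\tau]u\big\},$$
 $$T_x=10\big[z^6+(4\tau-2)z^4+(11\tau+12)z^2+80-20\tau-2z(5z^2-\tau-14)\xi-2\tau z\eta\big].$$
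- **Flux 1/6:** $P=z^6-12z^4+24z^2-4$,
 $$N=12\sqrt3\,z\big[2(z^6+14z^2+12)-3(z^2-2)u\big],$$
 $$T_x=12(z^8+2z^6+35z^4+88z^2+96)-6(35z^4-174z^2+60)\xi-12(7z^2-6)\eta.$$

At quarter flux, put $s=E^2-4$, so that $s^2=2(6+\cos4k_x+\cos4k_y)$. Then

$$\Omega=\frac{2(s^2-24)}{s^3},\qquad g_{xy}=-\frac{5s^2+32s+64}{s^4(s+4)^2}\,\sin4k_x\sin4k_y,$$

in agreement with Ref. [11], as are the diagonal components. At flux $1/6$, all six bands have

$$\Omega=\frac2{\sqrt3}\,\frac{3E^{10}-46E^8+208E^6-568E^4+576E^2+320}{(E^4-8E^2+8)^3}.$$

For $t_x=t_y=1$, the quantum weight [4] of an isolated band, $\mathcal K=(2\pi)^{-1}\int\operatorname{tr}g\,d^2k$ over the magnetic Brillouin zone, reduces to a single integral:

$$\mathcal K=\frac1{\pi q}\int_{-4}^4\frac{du}{P'(E)^2}\left[\frac{T_x+T_y}{2}\,\mathsf K+\frac{8q^2}{3}\{P,E\}\Big(\mathsf E-\frac{u^2}{16}\mathsf K\Big)\right].\tag{11}$$

Here $E=E(u)$ is the band energy, $T_\mu=T_\mu(E,E)$, and $\mathsf K,\mathsf E$ are the complete elliptic integrals with parameter $1-u^2/16$.

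*Sign of the curvature and distance from ideality –* Our second main result holds at flux $1/q$, for every $q\ge3$ and every anisotropy. The lowest and highest bands satisfy

$$\Omega(\mathbf k)<0\quad\text{for all }\mathbf k.\tag{12}$$

Equation (8) is essential to the proof. At fixed energy it is affine in $(\xi,\eta)$, so the sign need only be established on mirror lines. There the problem folds into an open chain with positive hoppings (Sec. S3).

These bands have Chern number of modulus one [2], so $\int|\Omega|\,d^2k=2\pi$. The integrated trace defect $\int(\operatorname{tr}g-|\Omega|)\,d^2k$ therefore equals $2\pi(\mathcal K-1)$ for every $q$. For isotropic hopping it is given by Eq. (11).

The local bounds $\operatorname{tr}g\ge2\sqrt{\det g}\ge|\Omega|$ [5,6] are both saturated at the bottom of the lowest band for $q=4$ [11]. This never happens for larger $q$. For all $q\ge5$, all $p$, all $t_x,t_y$ and every simple eigenvalue,

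$$2\sqrt{\det g(\mathbf k)}>|\Omega(\mathbf k)|.\tag{13}$$

In particular, the metric is nondegenerate everywhere (Sec. S4).

*Limits of solvability by radicals –* One may ask whether $E$ can be eliminated from Eqs. (7) and (8), as was done in Ref. [11]. For $t_x=t_y$, we prove in Sec. S5 that

$$E(\mathbf k)\text{ is expressible by radicals}\iff q\in\{1,2,3,4,6,8\}.\tag{14}$$

Sufficiency is immediate, because $P$ is then at most quartic in $E$ or in $E^2$. The new statement is necessity. It shows that the approach through explicit diagonalization by radicals ends at $q=8$.

*Summary –* We have obtained the QGT of the HH model and all its interband contributions at every rational flux. The only quantity left implicit is a root of the Chambers polynomial, which for isotropic hopping cannot be written in radicals beyond six values of $q$. The sign-definite curvature found at quarter flux persists at every flux $1/q$, whereas the locally ideal points disappear for $q\ge5$.

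We have not determined the sign of the curvature for inner bands or for general numerators. Equation (10) reduces that question, for isotropic hopping, to locating the zeros of one polynomial. It would also be interesting to extend the support argument to other lattices with a Chambers relation.

---

# Supplemental Material

Section S1 expands the adjugate and evaluates the required traces. Section S2 derives Eqs. (7)–(11). Sections S3, S4 and S5 prove Eqs. (12), (13) and (14), respectively.

## S1. The adjugate in the basis of magnetic hoppings

For $r=(m,n)\in\mathbb Z^2$, define

$$W_r=e^{i\mathbf k\cdot r}\sum_je^{-in(j+m/2)\Phi}\,|j\rangle\langle j+m|.$$

With $r\times r'=mn'-nm'$, direct calculation gives

$$W_rW_{r'}=e^{-i\Phi\,r\times r'/2}\,W_{r+r'},\qquad\partial_\mu W_r=ir_\mu W_r,\tag{S1}$$

and $\operatorname{Tr}W_r=0$ unless $r\in q\mathbb Z^2$. Moreover, $H=t_x(W_{1,0}+W_{-1,0})+t_y(W_{0,1}+W_{0,-1})$. For an array $f$ we write $\hat f=\sum_rf_rW_r$.

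*Adjugate.* Let $R_z=(z-H)^{-1}$, $D_z=D(z)$ and $A_z=D_zR_z$. By the standard path expansion of a cofactor, $(A_z)_{jj'}$ is a sum over self-avoiding paths from $j$ to $j'$. Each path contributes the product of its hopping amplitudes, times the determinant of $z-H$ on the unvisited sites.

On the ring $\mathbb Z_q$, a path from $j$ is specified by its signed length $m$, with $|m|<q$. It leaves an open chain of $q-1-|m|$ sites centered at $j+(m+q)/2$. Equation (3) is the usual recursion for the determinant $\Delta_l(\varphi)$ of a chain of $l$ sites with on-site energies $2t_y\cos(\varphi+\ell\Phi)$, where $\ell=-\frac{l-1}2,\dots,\frac{l-1}2$. Since $q\Phi/2=\pi p$, the path contributes

$$t_x^{|m|}e^{imk_x}\,\Delta_{q-1-|m|}\big(k_y-(j+\tfrac m2)\Phi+\pi p\big).$$

Expanding in Fourier modes gives

$$A_z=\hat a(z).\tag{S2}$$

The function $\Delta_l$ is a trigonometric polynomial of degree at most $l$. It is even in $\varphi$, because reversing the chain preserves its determinant. This proves the support and parity properties of $a_{mn}$. Averaging the trace of $(z-H)A_z=D_z$ over $\mathbf k$ gives the formula for $P$ below Eq. (4).

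*Traces.* Let $f,h$ be odd under $r\to-r$, and supported on $|m|+|n|\le q$ and $|m|+|n|\le q-1$, respectively. By Eq. (S1),

$$\operatorname{Tr}\hat f\hat h=\sum_{L\in q\mathbb Z^2}\operatorname{Tr}W_L\sum_re^{-i\Phi\,r\times L/2}f_r\,h_{L-r}.$$

The supports force $|L_x|+|L_y|<2q$, which leaves only $L=0$, $(\pm q,0)$ and $(0,\pm q)$. For these, $\operatorname{Tr}W_L=qe^{i\mathbf k\cdot L}$, and the phases are $1$, $(-1)^{pn}$ and $(-1)^{pm}$. The substitution $r\to-r$ shows that $L$ and $-L$ have equal inner sums. Since $h_{L-r}=-h_{r-L}$,

$$\operatorname{Tr}\hat f\hat h=-(f,h).\tag{S3}$$

We have $\partial_xA=i\hat X$ and $\partial_yA=i\hat Y$. Also $(X,Y)=0$, because the first two summands in Eq. (5) are odd in $n$ and the third is odd in $m$. Likewise $(Y,X)=0$. Hence

$$\operatorname{Tr}(\partial_\mu A_z\,\partial_\nu A_w)=\delta_{\mu\nu}T_\mu(z,w).\tag{S4}$$

Next, $H_y=it_y(W_{0,1}-W_{0,-1})$, and Eq. (S1) gives

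$$[H_y,W_{mn}]=-2t_y\sin(m\Phi/2)\,(W_{m,n+1}+W_{m,n-1}).$$

Thus $[H_y,A]=-2\hat B$. Cyclicity of the trace and Eq. (S3) now yield

$$\operatorname{Tr}\big(H_y[A_z,\partial_xA_w]\big)=2iN(z,w).\tag{S5}$$

*Rotation.* The pair $(Z,S^{-1})$ obeys the same commutation relation as $(S,Z)$, and a discrete Fourier transform maps $(S,Z)$ to it. Therefore

$$H(k_x,k_y;t_x,t_y)\simeq H(-k_y,k_x;t_y,t_x)\tag{S6}$$

by a $\mathbf k$-independent unitary.

## S2. Quantum metric and Berry curvature

We first take $\mathbf k$ such that all eigenvalues are simple. The results extend by continuity to any $\mathbf k$ at which the eigenvalues involved are simple. Write $u_\mu=\partial_\mu u$, so that

$$\partial_\mu A_z=D_z\,\partial_\mu R_z-u_\mu R_z.\tag{S7}$$

*Metric.* Partial fractions give

$$\chi(z,w)\equiv\sum_\alpha\frac1{P'_\alpha(z-E_\alpha)(w-E_\alpha)}=\frac{D_z^{-1}-D_w^{-1}}{w-z}.$$

Using $\operatorname{Tr}R_z=P'(z)/D_z$, $\partial_\mu R=RH_\mu R$ and $\langle\alpha|H_\mu|\alpha\rangle=u_\mu/P'_\alpha$, we find

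$$\operatorname{Tr}R_zR_w=\frac{P'(z)/D_z-P'(w)/D_w}{w-z},\qquad\operatorname{Tr}(\partial_\mu R_z\,R_w)=-u_\mu\,\partial_z\chi.$$

Inserting Eq. (S7) into Eq. (S4) gives

$$\delta_{\mu\nu}T_\mu=D_zD_w\operatorname{Tr}(\partial_\mu R_z\,\partial_\nu R_w)+u_\mu u_\nu\big[D_z\partial_z\chi+D_w\partial_w\chi+\operatorname{Tr}R_zR_w\big].$$

In the square bracket the terms containing $P'$ cancel. What remains is $(D_z-D_w)\chi/(w-z)=-D_zD_w\chi^2$. Therefore

$$\operatorname{Tr}(\partial_\mu R_z\,\partial_\nu R_w)=\delta_{\mu\nu}\frac{T_\mu(z,w)}{D_zD_w}+u_\mu u_\nu\,\frac{D_z^{-2}-2D_z^{-1}D_w^{-1}+D_w^{-2}}{(z-w)^2}.\tag{S8}$$

The band projectors are $\Pi_\alpha=\oint R_z\,dz/2\pi i$. Integrate $z$ around $E_\alpha$ and $w$ around $E_\beta$, with the $w$ contour inside the $z$ contour if $\alpha=\beta$. The $D_z^{-2}$ term vanishes on integrating over $w$, and the $D_w^{-2}$ term vanishes on integrating over $z$. Hence

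$$\operatorname{Tr}(\partial_\mu\Pi_\alpha\,\partial_\nu\Pi_\beta)=\delta_{\mu\nu}\frac{T_\mu(E_\alpha,E_\beta)}{P'_\alpha P'_\beta}-\frac{2u_\mu u_\nu}{P'_\beta}\operatorname*{Res}_{z=E_\alpha}\frac1{D_z(z-E_\beta)^2}.\tag{S9}$$

For $\alpha=\beta$, the left side is $2g_{\mu\nu}$. The residue is

$$\frac1{P'}\left[\Big(\frac{P''}{2P'}\Big)^2-\frac{P'''}{6P'}\right]=-\frac{\{P,E\}}{6P'},$$

which proves Eq. (7).

For $\alpha\ne\beta$, first-order perturbation theory shows that the left side is $-2\operatorname{Re}Q^{\alpha\beta}_{\mu\nu}$. The residue is $1/[P'_\alpha(E_\alpha-E_\beta)^2]$. This proves the first formula in Eq. (9).

*Curvature.* Since $R_z$ and $R_w$ commute, Eq. (S7) gives $[A_z,\partial_xA_w]=D_zD_w[R_z,R_wH_xR_w]$. Evaluating Eq. (S5) in the eigenbasis yields

$$\frac{N(z,w)}{D_zD_w}=\sum_{\alpha\ne\beta}\frac{(E_\alpha-E_\beta)^2\operatorname{Im}Q^{\alpha\beta}_{xy}}{(z-E_\alpha)(w-E_\alpha)(w-E_\beta)}.\tag{S10}$$

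The residue at $z=E_\alpha$, $w=E_\beta$ is the second formula in Eq. (9).

Now set $w=z$. Because $\operatorname{Im}Q^{\alpha\beta}_{xy}$ is antisymmetric in $\alpha,\beta$, the right side has residue $-2\sum_\beta\operatorname{Im}Q^{\alpha\beta}_{xy}=\Omega_\alpha$ at $z=E_\alpha$. The residue of $N(z,z)/D_z^2$ is the right side of Eq. (8), which proves that equation.

*Isotropic hopping.* The quantity $\operatorname{Im}Q^{\alpha\beta}_{xy}$ is invariant under the rotation (S6), which exchanges $\xi$ and $\eta$. For $t_x=t_y$, Eq. (S10) shows that $N$ is symmetric in $\xi,\eta$. By Eq. (S4), so is $T_x+T_y$. Both are affine, so both depend on $\mathbf k$ only through $u$. This gives Eq. (10).

Finally let $t_x=t_y=1$. The probability density of $u$ over the Brillouin zone is the square-lattice density of states, $\rho_0=\mathsf K/2\pi^2$. Let $q^2\rho_1(u)$ be the same density weighted by $|\nabla u|^2$. Since $\nabla^2u=-q^2u$, integration by parts gives $\rho_1'=-u\rho_0$ with $\rho_1(4)=0$. The solution is

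$$\rho_1=\frac8{\pi^2}\Big(\mathsf E-\frac{u^2}{16}\mathsf K\Big).$$

Integrating the trace of Eq. (7) over the zone, whose area is $4\pi^2/q$, gives Eq. (11).

## S3. Sign of the curvature at flux $1/q$

Let $\Phi=2\pi/q$. Shifting $k_\mu$ by $\pi$ reverses the sign of $t_\mu$, and shifting both components reverses the sign of $H$. It therefore suffices to treat the highest band with $t_x,t_y>0$. Its energy $E$ is always a simple eigenvalue [17].

*Reduction to mirror lines.* The momenta with a given energy $E$ map onto the segment $\xi+\eta=P(E)$ in the rectangle $|\xi|\le2t_x^q$, $|\eta|\le2t_y^q$. By Eq. (8), $\Omega$ is affine on this segment, so we need its sign only on the boundary of the rectangle. By Eq. (S6), we may assume

$$k_y\in\{0,\pi/q\},\qquad\kappa\equiv qk_x\in[0,\pi].$$

*Folding the ring.* Label the sites by $x=j-k_y/\Phi$, which runs over $\mathbb Z$ or $\mathbb Z+\frac12$, and set $f(x)=e^{ik_xx}f_j$. Then $f(x+q)=e^{i\kappa}f(x)$. With $V(x)=2t_y\cos\Phi x$, the operators become

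$$\begin{aligned}(Hf)(x)&=t_x[f(x+1)+f(x-1)]+V(x)f(x),\\ (H_xf)(x)&=it_x[f(x+1)-f(x-1)],\\ (H_yf)(x)&=2t_y\sin(\Phi x)f(x).\end{aligned}$$

The functions with $f(-x)=\overline{f(x)}$ form a real space of dimension $q$, on which the inner product is real. This space is invariant under $H$, $H_x$ and $iH_y$. Call a site *interior* if $0<x<q/2$. We choose orthonormal coordinates in the following order:

1. $f(0)$, if $0$ is a site;
2. $\sqrt2\operatorname{Re}f(x)$ at the interior sites, by increasing $x$;
3. the *central* coordinate $e^{-i\kappa/2}f(q/2)$, if $q/2$ is a site;
4. $\sqrt2\operatorname{Im}f(x)$ at the interior sites, by decreasing $x$.

In these coordinates $H$ is tridiagonal. Its off-diagonal entries $J_i$ equal $t_x$ or $\sqrt2t_x$, except at the junction between groups 2 and 4. If $q/2$ is a site, the junction entries are $\sqrt2t_x\cos(\kappa/2)$ and $\sqrt2t_x\sin(\kappa/2)$. Otherwise there is a single entry $t_x\sin\kappa$.

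Assume first that $0<\kappa<\pi$. All $J_i$ are then positive, so by the Perron–Frobenius theorem the top eigenvector $\psi$ has positive coordinates $\psi_i$. In particular, $\psi(x)$ lies in the closed first quadrant of $\mathbb C$ for $0\le x\le q/2$.

*Two vectors with one sign change.* Define

$$f_1=(H-E)H_x\psi,\qquad f_2=iH_y\psi.$$

Both are orthogonal to $\psi$. For $f_2$, this holds because $\langle\psi|f_2\rangle$ is both real and purely imaginary. Let $G$ be the inverse of $E-H$ on $\psi^\perp$, extended by zero on $\psi$. Then $Q_{xy}=\langle H_x\psi|G^2H_y\psi\rangle=i\langle f_1|G^3f_2\rangle$, so

$$\Omega=-2\langle f_1|G^3f_2\rangle.\tag{S11}$$

Since $f_1=[V,H_x]\psi$, we have, with $d(x)=V(x)-V(x+1)$,

$$f_1(x)=it_x\big[d(x)\psi(x+1)+d(x-1)\psi(x-1)\big],\qquad f_2(x)=2it_y\sin(\Phi x)\psi(x).\tag{S12}$$

The coefficient $d$ is positive on bonds contained in $[0,q/2]$ and zero on bonds centered at $0$ or $q/2$. This is where we use $p=1$.

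At interior sites, both expressions in Eq. (S12) therefore have nonpositive real part and nonnegative imaginary part. Also $f_2(0)=0$ and $f_1(0)=-2t_xd(0)\operatorname{Im}\psi(1)\le0$. Thus each vector has nonpositive coordinates before the junction and nonnegative coordinates after it. Whatever the sign of the central coordinate, orthogonality to $\psi$ then implies

$$\sigma_i(f)\equiv\sum_{l\le i}\psi_lf_l\le0\qquad(1\le i<q)\tag{S13}$$

for $f=f_1$ and $f=f_2$. Neither vector vanishes, by Eq. (S12).

*Monotonicity.* The next step is a standard property of Jacobi matrices [18], which we prove for completeness. Let $f\perp\psi$ be nonzero and satisfy Eq. (S13), and put $F=Gf$. Multiplying $(E-H)F=f$ by $\psi_l$ and summing over $l\le i$ gives

$$J_i\psi_i\psi_{i+1}\Big(\frac{F_{i+1}}{\psi_{i+1}}-\frac{F_i}{\psi_i}\Big)=-\sigma_i(f).\tag{S14}$$

Hence $F_i/\psi_i$ is nondecreasing and nonconstant. Its mean with weights $\psi_i^2$ is zero, so $\sigma_i(F)<0$ for every $i<q$.

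Iterating, we find that $F=G^3f_2$ has strictly increasing ratios $F_i/\psi_i$. Summation by parts gives

$$\langle f_1|F\rangle=-\sum_{i<q}\sigma_i(f_1)\Big(\frac{F_{i+1}}{\psi_{i+1}}-\frac{F_i}{\psi_i}\Big)>0.$$

By Eq. (S11), $\Omega<0$.

*The endpoints $\kappa=0,\pi$.* Here one junction entry vanishes, and the chain splits in two. The left part consists of the real functions and the right part of the purely imaginary ones. The central coordinate, if present, belongs to the left part for $\kappa=0$ and to the right part for $\kappa=\pi$.

Since $E$ is simple, $\psi$ is supported on one part and may be taken positive there. The operators $H_x$ and $iH_y$ exchange the two parts, so $f_1$ and $f_2$ are supported on the other part. There $H$ is irreducible with positive off-diagonal entries and spectrum below $E$, so all entries of $G$ are positive.

The signs obtained from Eq. (S12) remain valid. The central coordinate of $f_2$ is zero, and that of $f_1$ is

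$$-2t_x\,d(q/2-1)\operatorname{Im}\big[e^{-i\kappa/2}\psi(q/2-1)\big].$$

This is nonpositive for $\kappa=0$ and nonnegative for $\kappa=\pi$, matching the sign on the part to which it belongs. Hence $f_1$ and $f_2$ are either both nonnegative or both nonpositive.

It remains to show that they are nonzero. We have $f_2\ne0$ because $\psi$ does not vanish at interior sites. If $f_1=0$, then $H_x\psi$ is a multiple of $\psi$. These vectors lie in different parts, so $H_x\psi=0$ and $\psi$ has period two. The equation $[E-V(x)]\psi(x)=2t_x\psi(x+1)$ then forces $\psi$ to have no zeros and $V$ to have period two. This is impossible for $q\ge3$.

Equation (S11) again gives $\Omega<0$, which completes the proof of Eq. (12).

## S4. Absence of ideal points for $q\ge5$

Let $\psi$ be an eigenvector with simple eigenvalue $E$, and let $G$ be its reduced resolvent. The QGT is the Gram matrix of $GH_x\psi$ and $GH_y\psi$, and $\det Q=\det g-\Omega^2/4$. Equation (13) can therefore fail only if $\psi$ is also an eigenvector of a nonzero complex combination of $H_x$ and $H_y$. Put $\theta_j=k_y-j\Phi$.

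If the combination is $H_y$, then $\psi$ is supported on sites with a common value of $\sin\theta_j$. There are at most two such sites. For $q\ge5$, $\psi$ then vanishes at two consecutive sites, and the eigenvalue equation gives $\psi=0$.

Otherwise, $(H_x+\zeta H_y)\psi=i\lambda\psi$ for some $\zeta,\lambda\in\mathbb C$. Combining this with $H\psi=E\psi$ gives

$$2t_xe^{\pm ik_x}\psi_{j\pm1}=F_\pm(\theta_j)\,\psi_j,\qquad F_\pm(\theta)=E\pm\lambda-t_y\big[(1\pm\zeta)e^{i\theta}+(1\mp\zeta)e^{-i\theta}\big].$$

No component of $\psi$ can vanish, since then all would. Hence

$$F_+(\theta)F_-(\theta-\Phi)=4t_x^2$$

at the $q$ distinct angles $\theta_j$. The left side is a trigonometric polynomial of degree at most two, so for $q\ge5$ the equation holds identically.

A product of Laurent polynomials is a nonzero constant only if both factors are monomials. This forces $\zeta=\pm1$ and $E=\lambda=0$. The product is then $4t_y^2e^{\pm i\Phi}$, which is not real. This contradiction proves Eq. (13).

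## S5. Solvability by radicals

Set $t_x=t_y=1$. By "expressible by radicals" we mean contained in a radical extension of $\mathbb C(e^{ik_x},e^{ik_y})$. The variable $e^{ik_x}$ is obtained by radicals from $u$ and $e^{ik_y}$, and $e^{ik_y}$ is transcendental over $\mathbb C(u)$. The question is therefore whether $P(z)=u$ is solvable by radicals over $\mathbb C(u)$.

For even $q$, the shift $\mathbf k\to\mathbf k+(\pi,\pi)$ reverses $H$ and preserves $u$, so $P$ is even. We then write $P(z)=\tilde P(z^2-4)$. This gives sufficiency in Eq. (14).

For necessity we use Ritt's theorem [19]. It states that a polynomial is invertible in radicals exactly when it is a composition of linear polynomials, powers, Chebyshev polynomials and polynomials of degree at most four. We may take the innermost nonlinear factor $\gamma$ to have degree $2$, $3$ or $4$, or to be, up to linear changes, a power or Chebyshev polynomial of prime degree $l\ge5$.

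*Moment constraints.* Suppose the roots $y$ of such a composition have mean zero, and let $\mu_j$ be the mean of $y^j$. The roots are a union of complete fibers of $\gamma$. All fibers have the same mean, which must be zero. There are four cases.

- **Degree 2.** The fibers are $\{y,-y\}$, so $\mu_3=0$.
- **Degree 3.** A fiber solves $y^3=b_1y+b_0$, with $b_1$ common to all fibers. Then $\mu_2=2b_1/3$ and $\mu_4=b_1\mu_2$, so $2\mu_4=3\mu_2^2$.
- **Degree 4.** A fiber solves $y^4=b_2y^2+b_1y+b_0$, with $b_1,b_2$ common to all fibers. Then $\mu_2=b_2/2$, $\mu_3=3b_1/4$ and $\mu_5=b_2\mu_3+b_1\mu_2$, so $3\mu_5=10\mu_2\mu_3$.
- **Prime degree $l\ge5$.** A fiber is $\{r\omega+r'\omega^{-1}:\omega^l=1\}$, with $rr'$ common to all fibers (and zero for a power). Then $\mu_3=0$ and $2\mu_4=3\mu_2^2$.

*Moments of the spectrum.* For $n<q$, $q^{-1}\operatorname{Tr}H^n$ is the sum of $e^{i\mathcal A\Phi}$ over closed $n$-step lattice walks with algebraic area $\mathcal A$. It equals $4$ for $n=2$. The further counts we need are known [20]:

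| $n$ | Number of walks with $\lvert\mathcal A\rvert=0,1,2,\dots$ |
|---|---|
| 4 | 28, 8 |
| 6 | 232, 144, 24 |
| 8 | 2156, 2016, 616, 96, 16 |
| 10 | 21944, 26320, 11080, 3120, 840, 160, 40 |

Put $c=\cos\Phi$.

*Odd $q\ge5$.* Apply the constraints to $P$, for which $\mu_2=4$ and $\mu_4=28+8c$. The degree of $\gamma$ divides $q$ and is odd, so $2\mu_4=3\mu_2^2$. This gives $c=-1/2$, that is, $q=3$, a contradiction.

*Even $q\ge10$.* Apply the constraints to $\tilde P$, whose roots are $y=E^2-4$. For $2j<q$, the table gives

$$\begin{aligned}\mu_2&=12+8c,\\ \mu_3&=48c(1+c),\\ \mu_4&=148+192c+336c^2+384c^3+128c^4,\\ \mu_5&=160c(1+c)(7+4c+6c^2+8c^3+8c^4).\end{aligned}$$

The last formula is needed only when $\gamma$ has degree four. In that case $8$ divides $q$, so $q\ge16$ and the formula applies. The constraints factor as

$$\begin{aligned}2\mu_4-3\mu_2^2&=8(4c^2-1)(8c^2+24c+17),\\ 3\mu_5-10\mu_2\mu_3&=480c(1+c)(2c^2-1)(4c^2+4c+5).\end{aligned}$$

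The final factor in each line is positive on $[-1,1]$. Every case therefore requires $c\in\{0,-1,\pm1/2,\pm1/\sqrt2\}$, that is, $q\in\{2,3,4,6,8\}$. This contradicts $q\ge10$ and proves Eq. (14).
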